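\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=2.5cm,bottom=3cm]{geometry}

\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\Mb}{\overline{M_{0,n+2}}}
\newcommand{\Mc}{\overline{M_{0,n+2}^{comp}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\qdet}{qdet}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corol}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
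\numberwithin{equation}{section}

\title{Cyclic vectors for Bethe subalgebras of $Y(\mathfrak{gl}_n)$ and Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Bethe subalgebra $B(X)\subset Y(\fgl_n)$, $X\in\Mb$, has a cyclic vector in every tame representation. This was conjectured by Ilin, Mashanova-Golikova and Rybnikov, who established it for generic evaluation parameters. We also remove the genericity assumption from their theorem on simple spectrum in tensor products of Kirillov--Reshetikhin modules, so that it covers homogeneous spin chains. Finally, we show that ``tame'' cannot be replaced by ``irreducible'' when $n\ge5$, even for a regular unitary diagonal twist. This disproves a conjecture of Lu. All three results rest on a description of Bethe subalgebras in terms of the center of the trigonometric Cherednik algebra at $t=0$.
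\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bethe subalgebras and tame representations}
Let $T\subset GL_n$ be the diagonal torus. The transfer matrices of the XXX chain with twist $C\in T$ generate a commutative subalgebra $B(C)$ of the Yangian $Y(\fgl_n)$. The subalgebras with regular $C$, together with their limits, form a family $B(X)$ parameterized by the Deligne--Mumford space $\Mb$, see \cite{IR}. One of its members is the Gelfand--Tsetlin subalgebra.

A finite-dimensional irreducible representation is \emph{tame} if the Gelfand--Tsetlin subalgebra acts on it semisimply. By Nazarov and Tarasov \cite{NT}, up to an automorphism $T(u)\mapsto f(u)T(u)$ these are the tensor products of skew representations
\begin{equation}\label{tame}
V_{\lambda_1\setminus\mu_1}(z_1)\otimes\dots\otimes V_{\lambda_k\setminus\mu_k}(z_k),\qquad z_i-z_j\notin\bz\ \text{ for } i\ne j .
\end{equation}

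\subsection{The cyclic vector problem}
Ilin, Mashanova-Golikova and Rybnikov \cite{IMR} proved that all $B(X)$ act cyclically on \eqref{tame} when $(z_1,\dots,z_k)$ lies in some nonempty Zariski open set. They conjectured that this holds for every tame representation \cite[Conjecture 1.1]{IMR}.

Several cases were known. The case $n=2$ is due to Mashanova-Golikova \cite{MG}. Mukhin, Tarasov and Varchenko \cite{MTV14} treated tensor products of vector representations with $C$ regular or scalar. The separation of variables of Ryan and Volin \cite{RV} covers regular $C$ when all factors of \eqref{tame} are evaluation modules. We prove the conjecture in full.

\medskip
\noindent{\bf Theorem A.} \emph{Let $W$ be a tame representation of $Y(\fgl_n)$ and let $X\in\Mb$. Then $B(X)$ has a cyclic vector in $W$, and every joint eigenspace of $B(X)$ in $W$ is one-dimensional.}
\medskip

The same method gives a cyclic vector for all $B(X)$ in any suitably ordered tensor product of fundamental representations, irreducible or not (Theorem~\ref{weyl}).

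\subsection{Simple spectrum}
Let $\Mc\subset\Mb$ be the closure of the set of regular unitary diagonal matrices. Theorem~B of \cite{IMR} is the following statement for generic $\eta_j$.

\medskip
\noindent{\bf Theorem B.} \emph{Let $z_j=\frac{l_j-r_j}{2}+\sqrt{-1}\,\eta_j$ with arbitrary $\eta_1,\dots,\eta_k\in\br$. Then for every $X\in\Mc$ the subalgebra $B(X)$ has simple spectrum on the tensor product of Kirillov--Reshetikhin modules $\bigotimes_{j=1}^kV_{l_j\omega_{r_j}}(z_j)$.}
\medskip

The $\eta_j$ may coincide, in which case the module need not be tame. In particular, Theorem~B applies to the homogeneous chain in any rectangular representation. For the homogeneous chain in the vector representation of $\fgl_2$ this goes back to \cite{MTV09}.

\subsection{Irreducible representations}
It is natural to hope that Theorem~A holds for all finite-dimensional irreducible representations. It does for $n=2$ \cite{MG}, and for regular $C$ it is part of a conjecture of Lu \cite[Conjecture 1.2]{Lu}. We show that it fails. Put $V=\bc^n$ and $\zeta=e^{2\pi\sqrt{-1}/5}$.

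\medskip
\noindent{\bf Theorem C.} \emph{Let $n\ge5$, and let $W$ be the irreducible subquotient of
\[\Lambda^2V(5)\otimes V(4)\otimes V(3)\otimes\Lambda^4V(2)\otimes\Lambda^2V(1)\]
containing the highest weight. Let $C\in T$ be a regular element having $1,\zeta,\zeta^2,\zeta^3,\zeta^4$ among its eigenvalues. Then $B(C)$ has no cyclic vector in $W$, and it has a joint eigenspace of dimension at least two.}

\subsection{Plan of the proof}
All the above representations are images of modules $M$ over a degenerate affine Hecke algebra $H_N$ under the Drinfeld functor. The algebra $H_N$ is contained in the trigonometric Cherednik algebra $\bH_N$ at $t=0$. We show that $B(C)$ acts through the center of $\bH_N$ and has the same image as this center. This is a Yangian counterpart of the theorem of Mukhin, Tarasov and Varchenko \cite{MTV10} on the Gaudin model and the rational Cherednik algebra.

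Since $\bH_N$ is an Azumaya algebra, cyclicity reduces to the inequality
\[\dim\Hom_{H_N}(M,E)\le1\qquad\text{for all simple $\bH_N$-modules }E,\]
which involves neither $n$ nor $C$. For one skew module we deduce it from a theorem of Bellamy \cite{Bel}. We then show that it is preserved by tensor products with separated spectra, adapting the intertwiner argument behind Lusztig's reduction theorem \cite{Lus}. It is also preserved by tensoring with a sufficiently large rectangle. This gives Theorems~A and~B. For Theorem~C we find a module $E$ with a dihedral symmetry that is incompatible with the inequality.

\subsection{The paper is organized as follows}
Section~2 collects the results that we quote. Section~3 relates Bethe subalgebras to the center of $\bH_N$. Theorems A, B and C are proved in Sections 4, 5 and 6. Section~7 lists what remains open.

\section{Yangian, Hecke algebra and Cherednik algebra}

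\subsection{Bethe subalgebras and their limits}\label{limits}
We use the conventions of \cite{M,IMR}. The coproduct is $t_{ab}(u)\mapsto\sum_ct_{ac}(u)\otimes t_{cb}(u)$. On the evaluation module $V_\lambda(z)$ the series $t_{ab}(u)$ acts as $\delta_{ab}+E_{ab}/(u-z)$. For a diagonal matrix $C=\diag(c_1,\dots,c_n)$ and $p\ge1$ put
\[\tau_p(u,C)=\tr A_pC_1\cdots C_p\,T_1(u)\cdots T_p(u-p+1)=\sum_{|I|=p}c_I\,t^I_I(u).\]
Here $A_p$ is the antisymmetrizing idempotent, $c_I=\prod_{a\in I}c_a$, and $t^I_J(u)$ are the quantum minors. Thus $\tau_n=\det C\cdot\qdet T(u)$, and $\tau_p=0$ for $p>n$. The coefficients of these series generate $B(C)$. We write $G_C$ for the centralizer of $C$ in $GL_n$.

Let $\omega_n$ be the involution $T(u)\mapsto T(-u-n)^{-1}$. For $n=n'+n''$ there is an embedding
\[i\otimes\psi:Y(\fgl_{n'})\otimes Y(\fgl_{n''})\to Y(\fgl_n),\qquad i(t_{ab})=t_{ab},\quad \psi(\omega_{n''}(t_{ab}))=\omega_n(t_{n'+a,n'+b}).\]
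Iterating it, we embed $\bigotimes_jY(\fgl(V_j))$ into $Y(\fgl_n)$ for any decomposition $V=V_1\oplus\dots\oplus V_r$ into consecutive coordinate subspaces.

\begin{theorem}[{\cite[Theorem 5.2]{IR}}]\label{IRthm}
Let $X\in\Mb$, and let $r$ be the number of components in the chain joining the marked points $\infty$ and $0$. After a permutation of coordinates, there are a decomposition $V=V_1\oplus\dots\oplus V_r$ and invertible diagonal matrices $C^{(j)}$ on $V_j$ such that $B(X)$ is generated by $\bigotimes_jB(C^{(j)})$ and a subalgebra $\mA\subset U(\operatorname{Lie}G)$, where $G=\prod_jG_{C^{(j)}}$. The algebra $\mA$ is a tensor product of limit shift of argument subalgebras, one for each general linear factor of $G$.
\end{theorem}

The algebra $\mA$ contains the center of $U(\operatorname{Lie}G)$, and it has a cyclic vector in every irreducible representation of $G$ \cite[Section 11]{HKRW}.

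The automorphisms $T(u)\mapsto f(u)T(u)$ preserve every $B(X)$. The anti-automorphism $t_{ab}\mapsto t_{ba}$ fixes all $\tau_p(u,C)$, so it fixes every $B(X)$ pointwise. A finite-dimensional irreducible module $W$ is isomorphic to its dual twisted by this anti-automorphism. Hence, for such $W$ and any maximal ideal $\fm\subset B(X)$,
\begin{equation}\label{selfdual}
\dim\{w\in W:\fm w=0\}=\dim W/\fm W .
\end{equation}
Recall also that a finite-dimensional module $W$ over a commutative algebra is cyclic if and only if all its \emph{fibers} $W/\fm W$ have dimension at most one.

\subsection{Degenerate affine Hecke algebra}\label{hecke}
The algebra $H_N$ is generated by $S_N$ and commuting elements $y_1,\dots,y_N$, with
\[y_is_i=s_iy_{i+1}+1,\qquad y_js_i=s_iy_j\quad(j\ne i,i+1).\]
Its center is $\bc[y]^{S_N}$. All $H_N$-modules denoted by $M$ are finite-dimensional. We write $M_{\mathbf a}$ for the generalized eigenspace of $(y_1,\dots,y_N)$ with weight $\mathbf a\in\bc^N$. The \emph{spectrum} of $M$ is the set of all eigenvalues of the $y_i$. The module induced from $M_1\boxtimes M_2$ is denoted by $M_1\circ M_2$. Its weights are the shuffles of the weights of $M_1$ and $M_2$.

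The \emph{segment} $[a,b]$ is the one-dimensional module with $s_i=-1$ and weight $(a,a+1,\dots,b)$; we put $[a]=[a,a]$. Two segments are \emph{linked} if their union is a segment different from both. We use the following standard facts, see \cite{Z,Kl,KR}.
\begin{itemize}
\item[(H1)] A product of pairwise unlinked segments is simple and does not depend on the order of the factors. A simple module is determined by its weight multiplicities.
\item[(H2)] (Kato's criterion.) If $a_i-a_j\ne1$ for all $i<j$, then $[a_1]\circ\dots\circ[a_N]$ is generated by its sign-isotypic line for $S_N$.
\item[(H3)] The function $d(\mathbf a)=\dim M_{\mathbf a}$ satisfies
\begin{align*}
d(\dots ab\dots)&=d(\dots ba\dots)&&\text{if } a-b\ne\pm1,\\
2d(\dots aba\dots)&=d(\dots aab\dots)+d(\dots baa\dots)&&\text{if } a-b=\pm1 .
\end{align*}
\end{itemize}

Let $\mu\subset\lambda$ be partitions with $|\mu|=m$ and $|\lambda|=N+m$. The Specht module $S^\lambda$ becomes an $H_{N+m}$-module $S^\lambda(z)$ if we put $y_i=z+\sum_{j>i}s_{ij}$. Let $S_m$ permute the last $m$ letters. Then
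\[S^{\lambda\setminus\mu}(z)=\Hom_{S_m}(S^\mu,S^\lambda(z))\]
is an $H_N$-module. Each of its weights is an ordering of the contents of $\lambda\setminus\mu$, shifted by $z$.

\subsection{Drinfeld functor}
Let $Y(\fgl_n)$ act on
\[\cV=V^{\otimes N}\otimes_{S_N}H_N=V^{\otimes N}\otimes\bc[y]\]
as on $V(y_1)\otimes\dots\otimes V(y_N)$. This action commutes with the right action of $H_N$. The Drinfeld functor is $D_n(M)=\cV\otimes_{H_N}M$. It is exact, it takes $\circ$ to $\otimes$, and it takes a simple module to a simple module or to zero \cite{D,A}.

\begin{lemma}\label{restr}
Let $V=V_1\oplus\dots\oplus V_r$. Then
\[D_n(M)=\bigoplus_{N_1+\dots+N_r=N}\bigl(V_1^{\otimes N_1}\otimes\dots\otimes V_r^{\otimes N_r}\bigr)\otimes_{S_{N_1}\times\dots\times S_{N_r}}M,\]
and $\bigotimes_jY(\fgl(V_j))$ acts on each summand by the Drinfeld construction for $\bigotimes_jH_{N_j}\subset H_N$.
\end{lemma}
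\begin{proof}
We may take $r=2$ and compute on $V_1^{\otimes N_1}\otimes V_2^{\otimes N_2}\otimes\bc[y]$. Let $n'=\dim V_1$. For $c\ne d$ the series $t_{cd}(u)$ kills all basis vectors of $V(y)$ except the $d$-th one. Take $a,b\le n'$ and read the iterated coproduct of $t_{ab}(u)$ from right to left. Along the factors $V_2$ the running index stays equal to $b$. If it becomes greater than $n'$ along the factors $V_1$, it never changes again, and the term vanishes. So $t_{ab}(u)$ acts on the first $N_1$ factors as the generator of $Y(\fgl(V_1))$.

The involution $\omega_n$ reverses the coproduct and takes $V(y)$ to $V(-y)$. Hence the same argument applies to $\omega_n(t_{ab}(u))$ with $a,b>n'$, which gives the claim for $\psi$.
\end{proof}

The module $D_{n+k}(S^\lambda(0))$ is $V_\lambda$ with the action $\ev\circ\,\omega_{n+k}$. By Lemma~\ref{restr}, $D_n(S^{\lambda\setminus\mu}(z))$ is therefore the skew representation $V_{\lambda\setminus\mu}(z)$ of \cite{IMR}. Let $K_{l,r}(z)=S^\lambda(z)$ for the rectangle $\lambda$ with $r$ rows of length $l$. On this module $y_1=z+l-r$, and $D_n(K_{l,r}(z))$ is the evaluation module $V_{l\omega_r}(z+l-r)$. In particular, $D_n([a,b])=\Lambda^{b-a+1}V(a)$.

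\subsection{Cherednik algebras at $t=0$}
The rational Cherednik algebra $R_N$ is generated by $S_N$ and two commuting families $x_1,\dots,x_N$ and $\partial_1,\dots,\partial_N$, each permuted by $S_N$, with
\[[\partial_i,x_j]=-s_{ij}\quad(i\ne j),\qquad[\partial_i,x_i]=\sum_{j\ne i}s_{ij}.\]
It is graded by $\deg x_i=1$, $\deg\partial_i=-1$, and filtered by the order in $\partial$. The elements $y_i=x_i\partial_i+\sum_{j>i}s_{ij}$ define an embedding $H_N\subset R_N$.

The element $x_1\cdots x_N$ is central. Inverting it gives the trigonometric Cherednik algebra $\bH_N$, whose center we denote by $Z_N$. Put $\Gamma^+=\bc[x]\rtimes S_N$ and $\Gamma=\bc[x^{\pm1}]\rtimes S_N$. Then $\bH_N=\Gamma\otimes\bc[y]$ as a vector space, and $\bH_N^+=\Gamma^+\otimes\bc[y]$ is a subalgebra of $R_N$.

A direct computation gives
\begin{equation}\label{rel}
[y_i,\partial_j]=s_{ij}\partial_{\max(i,j)}\quad(i\ne j),\qquad[y_i,\partial_i]=-\sum_{j\ne i}s_{ij}\partial_{\max(i,j)} .
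\end{equation}
The same relations hold with $x_j^{-1}$ in place of $\partial_j$. Together with the relations of $H_N$ and $\Gamma$, they are defining relations of $\bH_N$. In particular, the shifts $y_i\mapsto y_i+z$ are automorphisms of $\bH_N$.

The element $\pi=x_Ns_{N-1}\cdots s_1$ satisfies
\begin{equation}\label{pi}
\pi y_{i+1}=y_i\pi\ \ (i\in\bz/N),\qquad\pi s_{i+1}=s_i\pi\ \ (1\le i\le N-2),\qquad\pi^2s_1=s_{N-1}\pi^2 .
\end{equation}
The algebra $\bH_N^+$ is generated by $H_N$ and $\pi$. By \eqref{pi}, the elements of $\bc[y]^{S_N}$ are central in $\bH_N$. We need three further results.

\begin{itemize}
\item[(C1)] (Etingof--Ginzburg \cite{EG}.) The center $Z(R_N)$ is a finitely generated domain with associated graded algebra $\bc[x,\partial]^{S_N}$, and $R_N$ is an Azumaya algebra over it. Every simple $R_N$-module is the regular representation of $S_N$.
\item[(C2)] (Bezrukavnikov--Etingof \cite[Theorem 3.2]{BE}; see \cite{Bel09} for $t=0$.) Let $E$ be a simple $R_N$-module, and let $b\in\bc^N$ have stabilizer $S_b=\prod S_{N_j}$. If the generalized eigenspace of $(\partial_1,\dots,\partial_N)$ in $E$ with eigenvalue $b$ is nonzero, then as a $\bc[\partial]\rtimes S_b$-module it is an outer tensor product of simple $R_{N_j}$-modules.
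\item[(C3)] (Bellamy \cite[Theorem 4.1]{Bel}.) Let $\Delta(\lambda)=R_N\otimes_{\bc[\partial]\rtimes S_N}S^\lambda$, where the $\partial_i$ kill $S^\lambda$. Then $\Delta(\lambda)^{S_N}$ is a cyclic $Z(R_N)$-module.
\end{itemize}

By (C1), a simple module $E$ over $R_N$ or $\bH_N$ has dimension $N!$ and is determined by its annihilator $\fm_E$ in the center. Moreover, for any finitely generated module $\mathcal M$,
\begin{equation}\label{fiber}
\mathcal M/\fm_E\mathcal M\cong E\otimes\Hom(\mathcal M,E)^* .
\end{equation}

\begin{lemma}\label{verma}
Let $E$ be a simple $R_N$-module.
\begin{enumerate}
\item $\dim\Hom_{\bc[\partial]\rtimes S_N}(\Pi,E)\le1$ for every simple $\bc[\partial]\rtimes S_N$-module $\Pi$.
\item $\dim\Pi\otimes_{\Gamma^+}E\le1$ for every simple right $\Gamma^+$-module $\Pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the module $\Pi$ is induced from a simple $S_b$-module on which $\partial$ acts by $b$. By (C2) we may assume that all coordinates of $b$ are equal, and after a translation of $\partial$ that $b=0$. Then the space in question is $\Hom_{R_N}(\Delta(\lambda),E)$. By \eqref{fiber} it is dual to a fiber of $\Delta(\lambda)^{S_N}$, so (C3) applies.

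For (2), use $(\Pi\otimes_{\Gamma^+}E)^*=\Hom_{\Gamma^+}(\Pi,E^*)$ and the anti-automorphism $x_i\leftrightarrow\partial_i$, $w\mapsto w^{-1}$.
\end{proof}

\section{Bethe subalgebras and the center of the Cherednik algebra}

\subsection{Transfer matrices as central elements}
Let $C$ be a diagonal matrix, not necessarily invertible. We make $V^{\otimes N}$ a right $\Gamma^+$-module by letting $x_i$ act as $C$ on the $i$-th factor. Then $\cV=V^{\otimes N}\otimes_{\Gamma^+}\bH_N^+$ becomes a right $\bH^+_N$-module, which we denote by $\cV_C$. It is a right $\bH_N$-module if $C$ is invertible. We write $e_j(C)$ for the elementary symmetric functions of the eigenvalues of $C$.

\begin{proposition}\label{theta}
For $p\ge1$ and $b\ge0$ there are elements $\theta_{p,b}\in Z(R_N)\cap\bH_N^+$, depending on $C$, with the following properties.
\begin{enumerate}
\item $\theta_{p,b}$ acts on $\cV_C$ as the coefficient of $u^{-b-1}$ in $\tau_p(u,C)$.
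\item $\theta_{p,b}=\sum_{a=1}^p(-1)^{a-1}e_{p-a}(C)\sum_ix_i^ay_i^b$ modulo terms of lower degree in $y$.
\item If $\tr C^j=0$ for $1\le j\le p$, then $\theta_{p,b}$ is homogeneous of degree $p$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first check that $\tau_p(u,C)$ commutes with the right action of $\bH_N^+$. Only $\pi$ needs attention. It moves the last tensor factor, together with its variable $y$, to the first place, and applies $C$ to this factor. On the tensor product of the first $N-1$ factors with the last one, $\tau_p$ acts as $\sum_{I,J}c_I\,t^I_J\otimes t^J_I$. The minor $t^J_I$ has weight $\sum_{a\in J}\varepsilon_a-\sum_{a\in I}\varepsilon_a$, so $c_I\,C\,t^J_I=c_J\,t^J_I\,C$ on the last factor. This gives the claim.

Transposing the auxiliary spaces, we see that $\tau_p(u,C)$ acts on $\cV$ as
\begin{equation}\label{trace}
\tr\ A_pC_1\cdots C_p\prod_{j=1}^{p}\Bigl(1+\frac{P_{jN}}{u-j+1-y_N}\Bigr)\cdots\Bigl(1+\frac{P_{j1}}{u-j+1-y_1}\Bigr),
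\end{equation}
where $P_{ji}$ flips the $j$-th auxiliary space and the $i$-th factor of $V^{\otimes N}$. Each coefficient of \eqref{trace} is a $\bc[y]$-linear combination, independent of $n$ and $C$, of partial traces of the operators $C_1\cdots C_p\,\sigma$ with $\sigma\in S_{p+N}$. In such a partial trace, a cycle of $\sigma$ of length $j$ lying in the auxiliary spaces contributes $\tr C^j$. The other cycles contribute the action of a monomial of $\Gamma^+$ that depends only on $\sigma$.

Hence there is an element $\Theta\in\bH_N^+[q_1,\dots,q_p]$, independent of $n$ and $C$, such that the coefficient of $u^{-b-1}$ in $\tau_p(u,C)$ acts by
\[\xi\otimes1\mapsto\xi\otimes\Theta\big|_{q_j=\tr C^j}\qquad(\xi\in V^{\otimes N}).\]
It is homogeneous of degree $p$ if we put $\deg q_j=j$.

An element $h\in\bH_N^+[q_1,\dots,q_p]$ is determined by the vectors $\xi\otimes h|_{q_j=\tr C^j}$. Indeed, take $n=N+p$ and let $\xi$ be the tensor product of the first $N$ basis vectors. Then the vectors $\xi w$, $w\in S_N$, are linearly independent, and the functions $c_1,\dots,c_N,\tr C,\dots,\tr C^p$ are algebraically independent.

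For $a\in\Gamma^+$ we have $\xi a\otimes1=(\xi\otimes1)a$. Applying $\tau_p$ to both sides gives $\xi\otimes a\Theta=\xi\otimes\Theta a$. So the coefficients of $\Theta$ in $q$ commute with $\Gamma^+$. For $\fm_E$ in a dense open subset of $\Spec Z(R_N)$, the joint eigenvalues of $x_1,\dots,x_N$ on $E$ have distinct coordinates. Then $E$, which has dimension $N!$, is simple over $\Gamma^+$, and the coefficients of $\Theta$ act on it by scalars. By (C1) they are central. Put $\theta_{p,b}=\Theta|_{q_j=\tr C^j}$. This proves (1) and (3).

A term of \eqref{trace} containing $k$ flips contributes to $\Theta$ in $y$-degree at most $b+1-k$. So the part of degree $b$ comes from $\sum_iy_i^b\tr\bigl(A_pC_1\cdots C_p\sum_jP_{ji}\bigr)$. The formula
\[\frac{d}{ds}\Big|_{s=0}e_p\bigl(C(1+sF)\bigr)=\sum_{a=1}^p(-1)^{a-1}e_{p-a}(C)\tr(C^aF),\qquad F\in\fgl_n,\]
now gives (2).
\end{proof}

Let $Z^+\subset Z(R_N)$ be the subalgebra generated by $\bc[y]^{S_N}$ and all $\theta_{p,b}$.

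\begin{corol}\label{center}
\begin{enumerate}
\item $Z_N=Z^+[(x_1\cdots x_N)^{-1}]$.
\item $Z(R_N)$ is generated by $Z^+$ and homogeneous elements of negative degree.
\item For $C\in T$, the algebras $B(C)$ and $Z^+$ have the same image in $\End\cV_C$. Consequently $B(C)$ and $Z_N$ have the same image in $\End D_n(M)$ for every $M$.
\end{enumerate}
\end{corol}
\begin{proof}
By Proposition~\ref{theta}(2) and triangularity, $Z^+$ contains an element with leading term $\sum_ix_i^ay_i^b$ for all $a,b\ge0$. By Weyl's theorem these sums generate $\bc[x,y]^{S_N}$. The leading term of any element of $Z_N$ lies in $\bc[x^{\pm1},y]^{S_N}$, so (1) follows by induction on the degree in $y$.

In $R_N$ the same elements have symbols $\sum_ix_i^a\partial_i^b$ with $a\ge b$. By (C1), the sums with $a<b$ are symbols of central elements of degree $a-b<0$. This gives (2) in the same way.

The quantum determinant acts on $\cV$ as $\prod_i\frac{u-y_i+1}{u-y_i}$, and the coefficients of this series generate $\bc[y]^{S_N}$. This proves the first part of (3). The second part follows from (1), because the inverse of an operator on a finite-dimensional space is a polynomial in that operator.
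\end{proof}

\subsection{A criterion for cyclicity}

\begin{definition}
An $H_N$-module $M$ has \emph{multiplicity one} if $\dim\Hom_{H_N}(M,E)\le1$ for every simple $\bH_N$-module $E$. It has \emph{strong multiplicity one} if
\[\dim\Hom_{H_{N_1}\otimes\dots\otimes H_{N_r}}(M,E_1\boxtimes\dots\boxtimes E_r)\le1\]
for all decompositions $N=N_1+\dots+N_r$ and all simple $\bH_{N_j}$-modules $E_j$.
\end{definition}

For any diagonal $C$, Schur--Weyl duality gives $V^{\otimes N}=\bigoplus_UU\otimes\Pi_U$. Here $U$ runs over the irreducible polynomial representations of $G_C$ of degree $N$, and the $\Pi_U$ are simple right $\Gamma^+$-modules. Every simple right $\Gamma$-module occurs in this way for suitable $n$ and $C\in T$.

Let $C\in T$. Then $D_n(M)=\bigoplus_UU\otimes W_U$, with multiplicity spaces $W_U=\Pi_U\otimes_\Gamma\bH_N\otimes_{H_N}M$. By \eqref{fiber},
\begin{equation}\label{main}
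W_U/\fm_EW_U\cong(\Pi_U\otimes_\Gamma E)\otimes\Hom_{H_N}(M,E)^* .
\end{equation}

\begin{theorem}\label{crit}
\begin{enumerate}
\item $M$ has multiplicity one if and only if, for all $n$ and all $C\in T$, the algebra $B(C)$ has a cyclic vector in every nonzero multiplicity space $W_U$.
\item If $M$ has multiplicity one, then $B(X)$ has a cyclic vector in $D_n(M)$ whenever $0$ and $\infty$ lie on the same component of $X$.
\item If $M$ has strong multiplicity one, then $B(X)$ has a cyclic vector in $D_n(M)$ for all $X\in\Mb$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary~\ref{center}, the spaces \eqref{main} are the fibers of $W_U$ over $B(C)$. The first tensor factor has dimension at most one by Lemma~\ref{verma}. For a given $E$ it is nonzero for suitable $n$, $C$ and $U$: take $\Pi_U$ dual to a simple quotient of the $\Gamma$-module $E$. This proves (1).

For (2) and (3) we use the notation of Theorem~\ref{IRthm}; in case (2) we have $r=1$. Write $D_n(M)=\bigoplus_UU\otimes W_U$, where $U=U_1\boxtimes\dots\boxtimes U_r$ is an irreducible $G$-module, and let $N_j$ be the degree of $U_j$. By Lemma~\ref{restr} and Corollary~\ref{center}, the algebras $\bigotimes_jB(C^{(j)})$ and $\bigotimes_jZ_{N_j}$ have the same image in $\End W_U$. The fibers of $W_U$ are
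\[\bigotimes_j(\Pi_{U_j}\otimes_\Gamma E_j)\otimes\Hom_{H_{N_1}\otimes\dots\otimes H_{N_r}}(M,E_1\boxtimes\dots\boxtimes E_r)^*,\]
so $W_U$ is cyclic. Since $U$ is cyclic over $\mA$, each $U\otimes W_U$ is cyclic over $B(X)$. The center of $U(\operatorname{Lie}G)$ lies in $B(X)$ and separates these summands. Hence the sum of their cyclic vectors is cyclic.
\end{proof}

\section{Cyclic vector}

\subsection{Skew modules}
The next statement can also be extracted from the case $k=1$ of \cite{IMR}. We give a direct proof.

\begin{proposition}\label{skew}
The modules $S^{\lambda\setminus\mu}(z)$ have multiplicity one.
\end{proposition}
\begin{proof}
We may assume $z=0$. Let $m=|\mu|$ and $C\in T$. Put $\widetilde C=\diag(C,0,\dots,0)$ with $m$ zeros, so that $G_{\widetilde C}=G_C\times GL_m$ and $\tau_p(u,\widetilde C)=i(\tau_p(u,C))$.

We have $\bH^+_{N+m}\otimes_{H_{N+m}}S^\lambda(0)=\Delta(\lambda)$. So the $G_{\widetilde C}$-multiplicity spaces of $D_{n+m}(S^\lambda(0))$ are of the form $\Pi\otimes_{\Gamma^+}\Delta(\lambda)$ with $\Pi$ simple. Their fibers over $Z(R_{N+m})$ are $(\Pi\otimes_{\Gamma^+}E)\otimes\Hom(\Delta(\lambda),E)^*$. By both parts of Lemma~\ref{verma}, these multiplicity spaces are cyclic over $Z(R_{N+m})$.

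Central elements of negative degree kill $\Delta(\lambda)$, and symmetric polynomials in $y$ act on it by scalars. By Corollary~\ref{center}(2) and Proposition~\ref{theta}, applied to $\widetilde C$, the multiplicity spaces are therefore cyclic over $i(B(C))$.

By Lemma~\ref{restr}, the $V_\mu$-isotypic component of $D_{n+m}(S^\lambda(0))$ for $GL_m$ is $D_n(S^{\lambda\setminus\mu}(0))\otimes V_\mu$. So $B(C)$ acts cyclically on all $G_C$-multiplicity spaces of $D_n(S^{\lambda\setminus\mu}(0))$. Now apply Theorem~\ref{crit}(1).
\end{proof}

\subsection{Factorization}

\begin{proposition}\label{factor}
Let $M_1$ and $M_2$ be modules over $H_{N_1}$ and $H_{N_2}$, with spectra $\Sigma_1$ and $\Sigma_2$. Suppose that $a-b\notin\{0,\pm1\}$ for all $a\in\Sigma_1$, $b\in\Sigma_2$. If $M_1$ and $M_2$ have multiplicity one, then so does $M_1\circ M_2$.
\end{proposition}
\begin{proof}
Put $N=N_1+N_2$, and let $E$ be a simple $\bH_N$-module with $\Hom_{H_N}(M_1\circ M_2,E)\ne0$. Since $\bc[y]^{S_N}$ acts on $E$ by scalars, every weight of $E$ has $N_1$ entries in $\Sigma_1$ and $N_2$ entries in $\Sigma_2$. So $E$ is a direct sum of $\binom N{N_1}$ subspaces, indexed by the positions of the entries from $\Sigma_1$. Let $E'$ be the summand where these are the first $N_1$ positions. Then
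\[\Hom_{H_N}(M_1\circ M_2,E)=\Hom_{H_{N_1}\otimes H_{N_2}}(M_1\boxtimes M_2,E').\]

The intertwiners $\Phi_i=s_i(y_i-y_{i+1})-1$ interchange $y_i$ and $y_{i+1}$, and $\Phi_i^2=1-(y_i-y_{i+1})^2$. By the assumption on the spectra they identify all the summands of $E$ with each other. Hence $\dim E'=N_1!\,N_2!$.

We now extend the action of $H_{N_1}\otimes H_{N_2}$ on $E'$ to $\bH_{N_1}\otimes\bH_{N_2}$. Let $\bH_N^{loc}\supset\bH_N$ be obtained by inverting all nonzero elements of $\bc[y]^{S_N}$. The normalized intertwiners $\phi_i=\Phi_i(1-y_i+y_{i+1})^{-1}$ satisfy the Coxeter relations of $S_N$, and also the relations \eqref{pi} in place of $s_i$. Therefore
\[\bH^{loc}_N=\bc(y)\rtimes\widehat S_N,\]
where $\widehat S_N=\bz^N\rtimes S_N$ is generated by the $\phi_i$ and $\pi$, and $\bz^N$ acts trivially on $\bc(y)$. The inclusion $\widehat S_{N_1}\times\widehat S_{N_2}\subset\widehat S_N$ thus gives a homomorphism $\bH_{N_1}\otimes\bH_{N_2}\to\bH_N^{loc}$. It is the standard embedding on $H_{N_1}\otimes H_{N_2}$, and it sends the two elements $\pi$ to
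\[\pi_1=\phi_{N_1}\cdots\phi_{N-1}\pi,\qquad\pi_2=\pi\phi_1\cdots\phi_{N_1}.\]

The polynomial $f=\prod_{i\le N_1<j}\bigl(1-(y_i-y_j)^2\bigr)$ commutes with the image of this homomorphism. Moving the denominators of the $\phi_i$ to the right, we see that $\pi_1^{\pm1}f$ and $\pi_2^{\pm1}f$ belong to $\bH_N$. These four elements permute the $y_i$ within the two blocks, so they preserve $E'$. Let $\bH'\subset\bH_N$ be the subalgebra generated by them and by $H_{N_1}\otimes H_{N_2}$. The element $f$ is central in $\bH'$ and invertible on $E'$. So $\bH'[f^{-1}]$ acts on $E'$, and it contains the image of $\bH_{N_1}\otimes\bH_{N_2}$.

Every simple module over $\bH_{N_1}\otimes\bH_{N_2}$ has dimension $N_1!\,N_2!$. Hence $E'=E_1\boxtimes E_2$ with $E_1$ and $E_2$ simple, and
\[\Hom_{H_N}(M_1\circ M_2,E)=\Hom_{H_{N_1}}(M_1,E_1)\otimes\Hom_{H_{N_2}}(M_2,E_2).\qedhere\]
\end{proof}

\subsection{Proof of Theorem A}
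The module \eqref{tame} is $D_n(M)$ for
\[M=S^{\lambda_1\setminus\mu_1}(z_1)\circ\dots\circ S^{\lambda_k\setminus\mu_k}(z_k).\]
The spectrum of the $j$-th factor lies in $z_j+\bz$. By Propositions~\ref{skew} and~\ref{factor}, every module of this form has multiplicity one.

Restrict $M$ to $H_{N_1}\otimes\dots\otimes H_{N_r}$. By the branching rule and the Mackey filtration, the restriction has a filtration whose subquotients are
\[M^{(1)}\boxtimes\dots\boxtimes M^{(r)},\qquad M^{(t)}=S^{\nu_1^{t-1}\setminus\nu_1^{t}}(z_1)\circ\dots\circ S^{\nu_k^{t-1}\setminus\nu_k^{t}}(z_k).\]
There is one subquotient for each collection of chains $\lambda_j=\nu_j^0\supset\dots\supset\nu_j^r=\mu_j$ of the appropriate sizes. A partition is determined by its multiset of contents, and the cosets $z_j+\bz$ are disjoint. So different subquotients have different central characters.

Therefore the filtration splits, and at most one summand maps nontrivially to a given $E_1\boxtimes\dots\boxtimes E_r$. Each $M^{(t)}$ has multiplicity one, so $M$ has strong multiplicity one. By Theorem~\ref{crit}(3), every $B(X)$ has a cyclic vector. The statement on eigenspaces follows from \eqref{selfdual}. \qed

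\subsection{Tensor products of fundamental representations}

\begin{theorem}\label{weyl}
Suppose that $z_i-z_j\notin\bz_{>0}$ for all $i<j$. Then every $B(X)$, $X\in\Mb$, has a cyclic vector in $\Lambda^{a_1}V(z_1)\otimes\dots\otimes\Lambda^{a_k}V(z_k)$.
\end{theorem}
\begin{proof}
This module is $D_n(M)$ for $M=\Delta_1\circ\dots\circ\Delta_k$, where $\Delta_j=[z_j,z_j+a_j-1]$. We claim that $M$ is a quotient of a module $[b_1]\circ\dots\circ[b_N]$ with $b_i-b_j\notin\bz_{>0}$ for $i<j$.

Commuting unlinked segments, we may assume that $z_j=z_1$ exactly for $j\le s$. Let $\Delta_j^-$ be $\Delta_j$ with its first entry removed. The module $\Delta_1\circ\dots\circ\Delta_s$ is simple by (H1). Its part on which $y_1,\dots,y_s$ have the single eigenvalue $z_1$ has the same weight multiplicities as the simple module $[z_1]^{\circ s}\boxtimes(\Delta_1^-\circ\dots\circ\Delta_s^-)$, so it is isomorphic to that module. By Frobenius reciprocity, $M$ is a quotient of
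\[[z_1]^{\circ s}\circ\Delta_1^-\circ\dots\circ\Delta_s^-\circ\Delta_{s+1}\circ\dots\circ\Delta_k .\]
The segments after $[z_1]^{\circ s}$ again satisfy the hypothesis, and the claim follows by induction on $N$.

By (H2), $M=\bc[y]v$ for a sign-isotypic vector $v$. A homomorphism $M\to E_1\boxtimes\dots\boxtimes E_r$ is then determined by the image of $v$. This image lies in the sign-isotypic subspace for $\prod_jS_{N_j}$, which is a line by (C1). So $M$ has strong multiplicity one.
\end{proof}

\section{Compact real form and simplicity of spectra}

\subsection{Removing a rectangle}
By \eqref{pi}, conjugation by $\pi^{N_1}$ takes $H_{N_1}\otimes H_{N_2}$ to $H_{N_2}\otimes H_{N_1}$ and interchanges the factors. So for every $\bH_N$-module $E$,
\begin{equation}\label{rot}
\Hom_{H_N}(M_1\circ M_2,E)\cong\Hom_{H_N}(M_2\circ M_1,E).
\end{equation}

\begin{proposition}\label{rect}
Let $M$ be an $H_N$-module with multiplicity one whose spectrum contains neither $z+l$ nor $z-r$. Then $M\circ K_{l,r}(z)$ has multiplicity one.
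\end{proposition}
\begin{proof}
We may assume $z=0$. Put $K=K_{l,r}(0)$, $m=lr$ and $J=\{N+1,\dots,N+m\}$. Let $E$ be a simple $\bH_{N+m}$-module with $\Hom(M\circ K,E)\ne0$. The spectrum of $K$ is $\{1-r,\dots,l-1\}$, so the spectrum of $E$ contains neither $l$ nor $-r$.

Let $F\subset E$ be the joint kernel of the $\partial_j$, $j\in J$. Since the $x_j$ are invertible, $F$ is the subspace on which $y_j=\sum_{k>j}s_{jk}$ for all $j\in J$. Hence
\[\Hom(M\circ K,E)=\Hom_{H_N}(M,E'),\qquad\text{where } E'=\Hom_{H_m}(K,E)=\Hom_{S_m}(K,F).\]
It suffices to extend the action of $H_N$ on $E'$ to a simple $\bH_N$-module.

The operators $\partial_1,\dots,\partial_N$ act on $E'$, and we claim that they are invertible. By symmetry it suffices to consider $\partial_N$. On the kernel of $\partial_N$ in the $K$-isotypic part of $F$, the element $y_N$ acts as the Jucys--Murphy element $\sum_{j\in J}s_{Nj}$. The eigenvalues of the latter are contents of boxes that can be added to the rectangle, that is, $l$ or $-r$. So this kernel is zero.

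For $i\le N$ and $j\in J$, the term $s_{ij}\partial_{\max(i,j)}=s_{ij}\partial_j$ of \eqref{rel} vanishes on $F$. Thus the operators $y_i,\partial_i$ with $i\le N$ satisfy on $E'$ the relations \eqref{rel} of rank $N$. Letting $x_i^{-1}$ act as $\partial_i$, we make $E'$ an $\bH_N$-module.

It remains to show that $\dim E'\le N!$. The joint eigenvalues of $\partial_1,\dots,\partial_{N+m}$ on $E$ form one $S_{N+m}$-orbit. Only those of the form $(b,0,\dots,0)$ with $b\in(\bc^\times)^N$ contribute to $E'$, and there are $N!/|S_b|$ of them. By (C2), each of the corresponding generalized eigenspaces has the form $E_1\boxtimes E_0$, where $\dim E_1=|S_b|$ and $E_0$ is a simple $R_m$-module. It contributes $E_1\otimes\Hom_{\bc[\partial]\rtimes S_m}(K,E_0)$, which has dimension at most $|S_b|$ by Lemma~\ref{verma}(1). So $\dim E'\le N!$, and $E'$ is simple.
\end{proof}

\subsection{Proof of Theorem B}
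The module in question is $D_n(K_1\circ\dots\circ K_k)$, where $K_j=K_{l_j,r_j}\bigl(\frac{r_j-l_j}2+\sqrt{-1}\,\eta_j\bigr)$. Put $h_j=\frac{l_j+r_j}2$. The spectrum of $K_j$ lies in the strip $|\operatorname{Re}y|\le h_j-1$. The two values that Proposition~\ref{rect} excludes for $K_j$ are $\pm h_j+\sqrt{-1}\,\eta_j$.

We show by induction on $k$ that the product has multiplicity one. The case $k=1$ is Proposition~\ref{skew}. By \eqref{rot} we may permute the factors cyclically, so we may assume that $h_k$ is maximal. Then Proposition~\ref{rect} applies to $M=K_1\circ\dots\circ K_{k-1}$ and $K_k$.

For $X\in\Mc$ the points $0$ and $\infty$ lie on the same component \cite[Section 3.3]{IMR}. So $B(X)$ has a cyclic vector by Theorem~\ref{crit}(2).

On the other hand, for these evaluation parameters and all real $\eta_j$, the algebra $B(X)$ with $X\in\Mc$ acts by normal operators. This is shown in \cite[Section 6]{IMR}, following Kirillov and Reshetikhin. (The operator $\sum e_{ba}\otimes E_{ab}$ on $V\otimes V_{l\omega_r}$ has only the eigenvalues $l$ and $-r$. So for imaginary $u$ each factor of the monodromy matrix is proportional to a unitary operator.) A semisimple cyclic module over a commutative algebra has simple spectrum. \qed

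\section{An irreducible representation without a cyclic vector}

\subsection{The module}
In this section $N=10$. Let $L$ be the unique simple quotient of the standard module
\[M=[5,6]\circ[4]\circ[3]\circ[2,5]\circ[1,2].\]
Then $D_n(L)$ is the module $W$ of Theorem~C, see \cite{A}. The multisegment is a slight enlargement of the one in Leclerc's example of a non-real simple module \cite{Le}. We write weights as words in the letters $1,\dots,6$.

Consider the following automorphisms of $\bH_{10}$:
\begin{align*}
\gamma&:\ x_i\mapsto\zeta x_i,&y_i&\mapsto y_i,&s_i&\mapsto s_i,\\
\sigma&:\ x_i\mapsto x_{11-i}^{-1},&y_i&\mapsto7-y_{11-i},&s_i&\mapsto s_{10-i}.
\end{align*}
They satisfy $\gamma^5=\sigma^2=1$ and $\sigma\gamma\sigma=\gamma^{-1}$. Superscripts will denote twists of modules.

\begin{lemma}\label{L}
\begin{enumerate}
\item $L^\sigma\cong L$.
\item The word $\mathbf i=2564334512$ is a weight of $L$.
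\item The cyclic permutation matrix $g\in GL_5$ has nonzero trace on $D_5(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $M^\sigma=[5,6]\circ[2,5]\circ[4]\circ[3]\circ[1,2]$. This is isomorphic to $M$, since $[2,5]$ is linked neither to $[3]$ nor to $[4]$.

(2) As a quotient of $M$, the module $L$ has the weight $564\,323\,4512$. By (H3), one of the words $564\,332\,4512$ and $564\,233\,4512$ is a weight of $L$. The first is not a weight of $M$, because the segment $[2,5]$ forces some letter $2$ to precede some letter $3$. In the second, (H3) allows us to move the first $2$ to the front, which gives $\mathbf i$.

(3) For $v\in S_5$ put $M_v=[5,v(5)+1]\circ\dots\circ[1,v(1)+1]$. Here segments of length zero are omitted, and $M_v=0$ if some length is negative. Then $M=M_w$ for $w=14235$. The Kazhdan--Lusztig formula for $H_N$, see \cite{A,He}, reads
\[[L]=\sum_{v\ge w}(-1)^{\ell(v)-\ell(w)}P_{vw_0,ww_0}(1)\,[M_v].\]
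The trace of $g$ on $\Lambda^a\bc^5$ is $1$ for $a\in\{0,5\}$ and $0$ otherwise. So only those $v$ contribute for which $v(a)-a\in\{-2,3\}$ for all $a$. The only such permutation is $v=45123$, and it satisfies $v\ge w$ in the Bruhat order. The trace is therefore $\pm P_{vw_0,ww_0}(1)\ne0$.
\end{proof}

\subsection{A symmetric simple module}
Until the proof of Theorem~C, we take $n=5$ and $C=\diag(1,\zeta,\dots,\zeta^4)$.

\begin{lemma}\label{E}
There is a simple $\bH_{10}$-module $E$ such that
\[V^{\otimes10}\otimes_\Gamma E\ne0,\qquad\Hom_{H_{10}}(L,E)\ne0,\qquad E^\gamma\cong E\cong E^\sigma .\]
\end{lemma}
\begin{proof}
Conjugation by $g$ multiplies $\tau_p(u,C)$ by $\zeta^{-p}$. So $g$ permutes the generalized joint eigenspaces of $B(C)$ in $D_5(L)$. By Lemma~\ref{L}(3) it preserves one of them, and there the eigenvalues of $\tau_1,\dots,\tau_4$ must vanish. By Corollary~\ref{center} and \eqref{main}, we obtain a simple module $E$ with $\Hom(L,E)\ne0$ such that:
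\begin{itemize}
\item[(a)] $V^{\otimes10}\otimes_\Gamma E\ne0$;
\item[(b)] $\bc[y]^{S_{10}}$ acts on $E$ by the same character as on $L$;
\item[(c)] $\theta_{p,b}$ acts on $E$ by zero for $p\le4$.
\end{itemize}

These conditions determine $E$. Indeed, for $p\ge5$ the element $\theta_{p,b}$ acts on $\cV_C$ as an element of $\bc[y]^{S_{10}}$. By (a), any element of $Z_{10}$ that kills $\cV_C$ also kills $E$. So (b) and (c) determine the character of $Z^+$ on $E$, and hence that of $Z_{10}$.

The matrices $\zeta C$ and $C^{-1}$ are conjugate to $C$, so $E^\gamma$ and $E^\sigma$ satisfy (a). They satisfy (b) because $L^\gamma=L\cong L^\sigma$. Since $\tr C^j=0$ for $1\le j\le4$, Proposition~\ref{theta}(3) gives $\gamma(\theta_{p,b})=\zeta^p\theta_{p,b}$ for $p\le4$. Hence $E^\gamma$ satisfies (c), and $E^\gamma\cong E$. It follows that $E^\sigma$ is also isomorphic to its twist by $\gamma$, which forces (c) for $E^\sigma$. So $E^\sigma\cong E$.
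\end{proof}

Choose invertible operators $\hat\gamma,\hat\sigma$ on $E$ such that $\hat\gamma h=\gamma(h)\hat\gamma$ and $\hat\sigma h=\sigma(h)\hat\sigma$ for all $h\in\bH_{10}$. Both preserve the sign-isotypic line of $E$. We normalize $\hat\gamma$ to be $1$ on this line. By Schur's lemma,
\begin{equation}\label{dihedral}
\hat\gamma^5=1,\qquad\hat\sigma\hat\gamma\hat\sigma^{-1}=\hat\gamma^{-1}.
\end{equation}

\begin{lemma}\label{nofixed}
The operator $\hat\gamma$ has no nonzero fixed vector in $E_{\mathbf i}$.
\end{lemma}
\begin{proof}
The eigenspaces $E[k]=\ker(\hat\gamma-\zeta^k)$ are $H_{10}$-modules. For a word $\mathbf a$ put
\[\chi(\mathbf a)=\sum_{k\in\bz/5}\dim E[k]_{\mathbf a}\,q^k\in\bz[q]/(q^5-1).\]
The function $\chi$ satisfies the relations (H3). Expanding $\chi(\dots abab\dots)$ in two ways, we get
\begin{equation}\label{abba}
\chi(\dots abba\dots)=\chi(\dots baab\dots)\qquad(a-b=\pm1).
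\end{equation}
By \eqref{pi}, the operator $\pi$ moves the first letter of a weight to the end. Since $\hat\gamma\pi=\zeta\pi\hat\gamma$, we also have
\begin{equation}\label{cyc}
\chi(\mathbf a\,c)=q\,\chi(c\,\mathbf a)\qquad\text{for every letter } c.
\end{equation}

Let $\mathbf i_0=1223344556$. If $E[k]_{\mathbf i_0}\ne0$, then $E[k]$ contains a nonzero quotient of $[1]\circ[2]\circ[2]\circ\dots\circ[5]\circ[5]\circ[6]$. By (H2) it then contains the sign-isotypic line, so $k=0$. Thus $\chi(\mathbf i_0)$ is an integer multiple of $q^0$.

Move the first four letters of $\mathbf i$ to the end by \eqref{cyc}, and then use (H3) and \eqref{abba}:
\begin{align*}
q^4\chi(\mathbf i)&=\chi(3345122564)=\chi(33\,122\,4554\,6)\\
&=\chi(33\,122\,5445\,6)=\chi(5\,33\,122\,44\,56).
\end{align*}
One more application of \eqref{cyc} gives $\chi(\mathbf i)=\chi(33\,122\,44\,565)$. Hence, by (H3),
\[2\chi(\mathbf i)=\chi(33\,122\,44\,556)+\chi(33\,122\,44\,655).\]
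The first summand equals $\chi(3344556\,122)=q^3\chi(\mathbf i_0)$. The second equals $\chi(6\,33\,122\,44\,55)$, which by \eqref{cyc} is $q^{-1}$ times the first. Therefore
\[2\chi(\mathbf i)=(q^2+q^3)\,\chi(\mathbf i_0),\]
and $E[0]_{\mathbf i}=0$.
\end{proof}

\subsection{Proof of Theorem C}
Suppose that $\dim\Hom_{H_{10}}(L,E)=1$. Then $E$ has exactly one $H_{10}$-submodule isomorphic to $L$. It is stable under $\hat\gamma$, and by Lemma~\ref{L}(1) it is stable under $\hat\sigma$. The operator $\hat\gamma$ acts on it by a scalar $\kappa$. By \eqref{dihedral} we have $\kappa^5=1$ and $\kappa=\kappa^{-1}$, so $\kappa=1$. This contradicts Lemmas~\ref{L}(2) and~\ref{nofixed}. Hence $\dim\Hom_{H_{10}}(L,E)\ge2$.

Now let $n$ and $C$ be as in Theorem~C. The right $\Gamma$-module $V^{\otimes10}$ contains the corresponding module for $\diag(1,\zeta,\dots,\zeta^4)$ as a direct summand. So $V^{\otimes10}\otimes_\Gamma E\ne0$. By \eqref{main} and Corollary~\ref{center}, the $B(C)$-module $W=D_n(L)$ has a fiber of dimension at least two. Thus it is not cyclic, and by \eqref{selfdual} it has a joint eigenspace of dimension at least two. \qed

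\section{Further questions}
Theorem~\ref{crit} turns the classification of irreducible representations with a cyclic vector into a problem about simple $H_N$-modules. We have not determined which simple modules have multiplicity one. We do not know whether an example as in Theorem~C exists for $n=3$ or $n=4$. Nor do we settle the periodic version of Lu's conjecture \cite[Conjecture 1.1]{Lu}, which concerns the action of $B(1)$ on singular vectors.

Finally, we have not treated the split real form of $\Mb$ considered in \cite{IMR}. By Theorem~A, the spectrum of $B(X)$ on a tame representation is simple exactly when the action is semisimple, so only semisimplicity remains to be decided there.

\begin{thebibliography}{MTV14}
\bibitem[A]{A} T.~Arakawa, \emph{Drinfeld functor and finite-dimensional representations of Yangian}, Comm. Math. Phys. 205 (1999).
\bibitem[B1]{Bel09} G.~Bellamy, \emph{Factorization in generalized Calogero--Moser spaces}, J. Algebra 321 (2009).
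\bibitem[B2]{Bel} G.~Bellamy, \emph{Endomorphisms of Verma modules for rational Cherednik algebras}, arXiv:1312.7524.
\bibitem[BE]{BE} R.~Bezrukavnikov, P.~Etingof, \emph{Parabolic induction and restriction functors for rational Cherednik algebras}, Selecta Math. 14 (2009).
\bibitem[D]{D} V.~Drinfeld, \emph{Degenerate affine Hecke algebras and Yangians}, Funct. Anal. Appl. 20 (1986).
\bibitem[EG]{EG} P.~Etingof, V.~Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. 147 (2002).
\bibitem[HKRW]{HKRW} I.~Halacheva, J.~Kamnitzer, L.~Rybnikov, A.~Weekes, \emph{Crystals and monodromy of Bethe vectors}, Duke Math. J. 169 (2020).
\bibitem[H]{He} A.~Henderson, \emph{Nilpotent orbits of linear and cyclic quivers and Kazhdan--Lusztig polynomials of type A}, arXiv:math/0501054.
\bibitem[IMR]{IMR} A.~Ilin, I.~Mashanova-Golikova, L.~Rybnikov, \emph{Spectra of Bethe subalgebras of $Y(\fgl_n)$ in tame representations}, arXiv:2109.03170.
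\bibitem[IR]{IR} A.~Ilin, L.~Rybnikov, \emph{Degeneration of Bethe subalgebras in the Yangian of $\fgl_n$}, arXiv:1703.04147.
\bibitem[K]{Kl} A.~Kleshchev, \emph{Linear and projective representations of symmetric groups}, Cambridge Univ. Press, 2005.
\bibitem[KR]{KR} C.~Kriloff, A.~Ram, \emph{Representations of graded Hecke algebras}, Represent. Theory 6 (2002).
\bibitem[Le]{Le} B.~Leclerc, \emph{Imaginary vectors in the dual canonical basis of $U_q(\mathfrak n)$}, Transform. Groups 8 (2003).
\bibitem[Lu]{Lu} K.~Lu, \emph{Perfect integrability and Gaudin models}, SIGMA 16 (2020), 132.
\bibitem[Lus]{Lus} G.~Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. 2 (1989).
\bibitem[MG]{MG} I.~Mashanova-Golikova, \emph{Simplicity of spectra for Bethe subalgebras in $Y(\fgl_2)$}, arXiv:1906.09049.
\bibitem[M]{M} A.~Molev, \emph{Yangians and classical Lie algebras}, Amer. Math. Soc., 2007.
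\bibitem[MTV1]{MTV09} E.~Mukhin, V.~Tarasov, A.~Varchenko, \emph{Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum}, arXiv:0706.0688.
\bibitem[MTV2]{MTV10} E.~Mukhin, V.~Tarasov, A.~Varchenko, \emph{Bethe algebra of Gaudin model, Calogero--Moser space and Cherednik algebra}, arXiv:0906.5185.
\bibitem[MTV3]{MTV14} E.~Mukhin, V.~Tarasov, A.~Varchenko, \emph{Spaces of quasi-exponentials and representations of the Yangian $Y(\fgl_N)$}, arXiv:1303.1578.
\bibitem[NT]{NT} M.~Nazarov, V.~Tarasov, \emph{Representations of Yangians with Gelfand--Zetlin bases}, J. Reine Angew. Math. 496 (1998).
\bibitem[RV]{RV} P.~Ryan, D.~Volin, \emph{Separation of variables for rational $\fgl(n)$ spin chains in any compact representation, via fusion, embedding morphism and B\"acklund flow}, arXiv:2002.12341.
\bibitem[Z]{Z} A.~Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).
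\end{thebibliography}

\end{document}
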